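\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\rhom}{\mathbf{R}\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
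\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\DT}{DT}

\title[Sheaves on the fibers of a CY 4-fold]{The $\DT_4/\DT_3$ correspondence for sheaves on the fibers of a Calabi-Yau 4-fold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a smooth projective Calabi-Yau 4-fold be fibered over a curve with finitely many critical points. We show that the moduli spaces of stable sheaves on the fibers, of any dimension and rank, have orientations for which the $\DT_4$ virtual class restricts to the $\DT_3$ virtual class of every smooth fiber. For one-dimensional sheaves the fibration can be arbitrary, which removes the orientation assumption from a theorem of Cao and Qu. For arbitrary sheaves and singular fibers, we prove a correspondence with signs under a condition on mod 2 cohomology. An example with a curve of critical points shows that signs cannot be avoided in general.
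\end{abstract}

\maketitle

\section{Introduction}

\subsection{Counting sheaves on Calabi-Yau 4-folds}

Let $X$ be a connected smooth complex projective 4-fold with $K_X\simeq\cO_X$. Write $M_v(X)$ for the quasi-projective moduli scheme of Gieseker stable sheaves with Chern character $v$. An \emph{orientation} of $M_v(X)$ determines a $\DT_4$ virtual class \cite{BJ,OT}. We use the version of Oh and Thomas, which lies in the Chow group with coefficients in $\bZ[\frac12]$. Changing the orientation on a connected component changes the sign of the class there.

By Cao-Gross-Joyce \cite{CGJ}, as corrected by Joyce-Upmeier \cite{JU}, orientations exist if
\begin{equation}\label{star}
\int_X\bar\alpha\cup\mathrm{Sq}^2\bar\alpha=0\quad\text{for all }\alpha\in H^3(X,\bZ),
\end{equation}
where the bar denotes reduction mod 2. Karpov \cite{Kar} has constructed canonical orientations for stable pairs without this condition.

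\subsection{Sheaves on the fibers of a fibration}

Let $\pi\colon X\to C$ be a surjection onto a smooth projective curve with connected fibers, and $U\subset C$ the set of its regular values. Write $i\colon X_c\to X$ and $i_c\colon c\to C$ for the inclusions. We call $v\neq0$ a \emph{fiber class} if $v\cup[X_c]=0$ and $\chi(v,v)=0$. Examples are the classes $i_*\eta$ with $\eta\in H^{\mathrm{ev}}(X_c,\bQ)$, $c\in U$, and the classes $(0,0,0,\beta,n)$ with $\pi_*\beta=0$.

For a fiber class, $M=M_v(X)$ is also the moduli scheme of stable sheaves on the fibers of $\pi$, so there is a map $\mu\colon M\to C$. Put $M_U=\mu^{-1}(U)$. For $c\in U$, the fiber
\[
M_c=\bigsqcup_{i_*\eta=v}M_\eta(X_c)
\]
has a $\DT_3$ virtual class \cite{BF,Tho}. The $\DT_4$ class of $M$ has dimension one, and for projective $M$ we put
\[
\DT_4(v)=\int_{[M]^{\vir}}\mu^*[c].
\]

Cao, Maulik and Toda \cite[Conjecture 2.4]{CMT} predicted that the two theories agree on the moduli scheme $M_\beta(X)$ of one-dimensional stable sheaves of class $\beta$ with $\chi=1$. This is the space used to define Gopakumar-Vafa invariants by sheaves. Cao and Qu \cite{CQ} found a natural orientation of its open subset $M_U$, and proved the prediction assuming that some orientation of $M$ agrees with it on $M_c$. Their orientation makes sense for every fiber class, and we call it the \emph{fiber orientation}.

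The assumption concerns the singular fibers. Different components of $M_U$ may be joined through sheaves on a singular fiber, where the fiber orientation is not defined, and then their signs cannot be chosen independently. So it does not follow from orientability. Undetermined signs of the same kind occur in Park's Lefschetz principle \cite{Park}.

\subsection{Main results}

Our first result establishes the compatibility. It needs no condition on the topology of $X$, and orientability is part of the conclusion.

\begin{thm}[Theorem \ref{extension}, Proposition \ref{classes}]\label{main}
Let $v$ be a fiber class. Assume one of the following:
\begin{enumerate}
\item[(a)] $\pi$ has finitely many critical points;
\item[(b)] the sheaves of class $v$ have dimension at most one.
\end{enumerate}
Then the fiber orientation of $M_U$ extends to $M=M_v(X)$, and with this orientation
\[
i_c^![M]^{\vir}=[M_c]^{\vir}\quad\text{for all }c\in U.
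\]
In case (b) the orientation can be chosen independently of $\pi$.
\end{thm}

Case (b) makes the main theorem of \cite{CQ} unconditional. We use the descendent invariants $\langle\tau_k(\gamma)\rangle_{X,\beta}$ of $M_\beta(X)$, defined in \cite[\S5.2]{CQ} from $\ch_{3+k}$ of the normalized universal sheaf.

\begin{cor}\label{GV}
Let $\pi$ be arbitrary, $\pi_*\beta=0$, $c\in U$, $L=\pi^*\cO_C(c)$ and $\gamma\in H^2(X,\bQ)$. With the orientation of Theorem \ref{main},
\[
\langle\tau_0(\gamma\cup c_1(L))\rangle_{X,\beta}
=\int_\beta\gamma\cdot\langle\tau_1(c_1(L))\rangle_{X,\beta}
=\int_\beta\gamma\cdot\sum_{i_*\beta'=\beta}\deg[M_{\beta'}(X_c)]^{\vir},
\]
and $\frac1{12}\langle\tau_0(c_2(X))\rangle_{X,\beta}+\langle\tau_2(1_X)\rangle_{X,\beta}=0$. Thus \cite[Conjecture 2.4]{CMT} holds for every fibration.
\end{cor}

When both the sheaves and the singular fibers are arbitrary, signs appear.

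\begin{thm}[Theorem \ref{signs}, Proposition \ref{classes}]\label{mainsigns}
Assume $H^1(X,\bZ/2)=H^3(X,\bZ/2)=0$. Let $\pi$ be arbitrary, $v$ a fiber class and $c\in U$. There are an orientation of $M$ and a function $\epsilon\colon\NS(X_c)\to\{\pm1\}$ such that
\[
i_c^![M]^{\vir}=\sum_N\epsilon(c_1)\,(-1)^{\int_{X_c}c_1c_2}\,[N]^{\vir}.
\]
Here $N$ runs over the connected components of $M_c$, and $c_1,c_2$ are the Chern classes on $X_c$ of the sheaves in $N$.
\end{thm}

In many cases each Donaldson-Thomas invariant of the fiber is by itself an invariant of $X$.

\begin{cor}\label{single}
Let $c\in U$. Assume one of the following:
\begin{enumerate}
\item $C=\bP^1$ and $\pi$ has finitely many critical points;
\item $H^1(X,\bZ/2)=H^3(X,\bZ/2)=0$, and $H^2(X_c,\bZ)$ is torsion-free with trivial monodromy.
\end{enumerate}
If $\eta\in H^{\mathrm{ev}}(X_c,\bQ)$ and $M_{i_*\eta}(X)$ is projective, then it has an orientation for which
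\[
\DT_4(i_*\eta)=\deg[M_\eta(X_c)]^{\vir}.
\]
\end{cor}

Case (1) includes the quintic 3-fold, as a fiber of a general hypersurface of bidegree $(2,5)$ in $\bP^1\times\bP^4$. If $H_1(X_c,\bZ)=0$, it applies to the ideal sheaves of curves in $X_c$. By \cite{Bri,Pard}, the $\DT_4$ invariants of $X$ then determine the Gopakumar-Vafa invariants of $X_c$ in \emph{all genera}, with curve classes taken modulo torsion.

Finally, both dimension bounds in Theorem \ref{main} are sharp.

\begin{thm}[Section \ref{example}]\label{mainexample}
There is a Calabi-Yau 4-fold $X$ fibered over $\bP^1$, with normal fibers and one-dimensional critical locus, having the following properties.
\begin{enumerate}
\item For some class $v$ of rank one sheaves on the fibers, $M_v(X)$ is projective and orientable, and there is an integer $k\geqslant1$ such that
\[
\deg[M_c]^{\vir}=302k,\qquad|\DT_4(v)|\leqslant298k\quad\text{for every orientation.}
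\]
\item For some fiber class $v'$ of two-dimensional sheaves, the fiber orientation does not extend to $M_{v'}(X)$.
\end{enumerate}
\end{thm}

We do not determine the function $\epsilon$ in Theorem \ref{mainsigns}, and we leave open whether its hypothesis can be weakened to \eqref{star}.

We now outline the proofs. An orientation is a trivialization of the line $\det\RHom_X(F,F)$, and we study the bilinear version $\det\RHom_X(F,G)$. This line has a natural generator in two situations. In the first, $F$ and $G$ lie on one fiber, and either the fiber is smooth or one of the sheaves is locally free on it. In the second, both sheaves have dimension at most one, and the generator is found by moving $F$ away from $G$. The two generators agree on smooth fibers, which gives case (b). For case (a), we use parafactoriality to show that determinants stay invertible on the singular fibers. We then resolve each sheaf by vector bundles and a single one-dimensional sheaf.

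The moving argument is modeled on Chow's moving lemma. Determinant lines of pairs of cycles were studied by Gorchinskiy \cite{Gor} and Ross \cite{Ross} when the dimensions add up to $\dim X-1$. The principle that orientations do not see one-dimensional sheaves appears topologically in \cite{JU,Kar}. Karpov also compares the topological orientation with an explicit one on local 4-folds, which suggests another route to case (b). The comparison of virtual classes over $U$ follows the method of \cite{CQ}.

\section{Preliminaries}

\subsection{Notation and conventions}

Schemes are of finite type over $\bC$, and sheaves are coherent. We fix a very ample $\cO(1)$ on $X$. For $T\to C$ put $X_T=T\times_CX$. A \emph{family} over $T$ is a $T$-flat sheaf on $T\times X$ or on $X_T$. Sheaves on $X_c$ or $X_T$ are identified with their pushforwards to $X$ or $T\times X$.

We use the graded determinant of perfect complexes \cite{KM}. It commutes with base change and is multiplicative in short exact sequences of complexes, compatibly with $3\times3$ diagrams. Over a field, the isomorphism attached to a short exact sequence depends only on its long exact cohomology sequence. The determinant of an acyclic complex has a canonical generator, denoted $1$.

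For sheaves $F,G$ on $X$, and likewise for families, put
\[
\lambda(F,G)=\det\RHom_X(F,G).
\]
Whenever we compare generators of such lines, their degrees $\chi_X(F,G)$ are zero, so reordering tensor factors produces no signs. A choice of generators of these lines is \emph{additive} if it respects the isomorphisms given by short exact sequences in either variable. Serre duality gives an isomorphism
\[
\sigma\colon\lambda(G,F)\otimes\lambda(F,G)\to\bC.
\]
It is defined in families, is compatible with short exact sequences, and sends $1\otimes1$ to $1$ in the acyclic case.

\subsection{Moduli spaces and orientations}

Let $F$ be a sheaf whose Chern character $v$ is a fiber class. For general $c$, the sheaf $F|_{X_c}$ has Chern character $v\cup[X_c]=0$, so it vanishes. Hence $F$ is supported on finitely many fibers, and on a single one if it is simple. A family $\cF$ of such simple sheaves is supported, locally on the base $T$, over an affine open set $V\subset C$. The homomorphism $\cO(V)\to\mathrm{End}(\cF)=\cO(T)$ then defines the unique map $T\to C$ for which $\cF$ is a sheaf on $X_T$. This identifies $M=M_v(X)$ with the relative moduli scheme (compare \cite[Proposition 2.6]{CQ}).

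An \emph{orientation} of a family $\cF$ over $R$ is a section $o$ of $\lambda(\cF,\cF)$ with $\sigma(o\otimes o)=1$. Equivalently, it is a section of an \'etale double cover $\widehat R\to R$. This also makes sense on $M$, using a twisted universal sheaf $\bF$. It agrees with the definition in \cite{OT} after multiplication by a universal constant, whose sign we fix below.

We recall the following from \cite[\S2, \S4]{OT}. The virtual tangent complex of $M$ has self-dual presentations $P\to E\to P^\vee$ with $E$ an orthogonal bundle. Orientations of $M$ correspond to those of $E$. A maximal isotropic subspace of a fiber $E_F$ is \emph{positive} for exactly one of the two orientations at $F$. A maximal isotropic subspace $\Lambda\subset\Ext^2_X(F,F)$ has a maximal isotropic preimage in $\ker(E_F\to P_F^\vee)$. We write $o(\Lambda)$ for the orientation at $F$ which makes this preimage positive. It does not depend on the presentation.

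Let $\cF$ be a family over $R$. A choice of generators $u(r)\in\lambda(F_r,F_r)$ at the closed points is \emph{regular along curves} if its pullback to every smooth curve $T\to R$ is a regular section.

\begin{lem}\label{curves}
Let $u$ be regular along curves. If $\sigma(u\otimes u)=1$, then $u$ is an orientation. If $R$ is projective and connected, then $\sigma(u\otimes u)$ is constant.
\end{lem}

\begin{proof}
In the first case $u$ is a set-theoretic section of $\widehat R\to R$. On the normalization of an irreducible curve in $\widehat R$, both $u$ and the tautological section are regular orientations. So they agree everywhere or nowhere. Hence the image of $u$ is a union of connected components, and it maps isomorphically to $R$. In the second case, $\sigma(u\otimes u)$ is constant on every complete irreducible curve.
\end{proof}

\subsection{The generator attached to a fiber}

Let $Y=X_c$ be any fiber, and choose a basis $\theta$ of $T_cC$. It trivializes the normal bundle $N$ of $Y$. For a sheaf $F$ on $Y$, the truncation triangle of $\mathbf{L}i^*i_*F$ is
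\[
F\otimes N^\vee[1]\to\mathbf{L}i^*i_*F\to F.
\]
Applying $\RHom_Y(-,G)$, we obtain a short exact sequence of complexes
\begin{equation}\label{gysin}
0\to A\xrightarrow{\ \iota\ }B\xrightarrow{\ \partial\ }A\theta\to0,\qquad A\simeq\RHom_Y(F,G),\quad B\simeq\RHom_X(F,G).
\end{equation}
Here $A\theta$ stands for $A\otimes\bC\theta$, up to quasi-isomorphism, with $\theta$ in degree one. The sequence commutes with composition on the left by elements of $\RHom_Y(G,G')$, and on the right by maps of sheaves $F'\to F$.

Assume that $Y$ is smooth, or that one of $F,G$ is locally free on $Y$. As $Y$ is Gorenstein, $A$ is then bounded. For $t\in\bC$, let
\[
A_t=A\otimes(\bC\xrightarrow{\ t\ }\bC\theta),\qquad d_t(a)=da+(-1)^{|a|}t\,a\theta.
\]
This is an extension of $A$ by $A\theta$, and it is acyclic for $t\neq0$. We define $s_\pi(F,G)\in\lambda(F,G)$ to be the element which corresponds to $1$ under
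\[
\det B\simeq\det A\otimes\det(A\theta)\simeq\det A_1.
\]
Replacing $A_1$ by $A_t$, which amounts to rescaling $\theta$, multiplies it by $t^{\pm\chi_Y(F,G)}$. The sign in the exponent is universal.

\begin{lem}\label{basic}
\begin{enumerate}
\item On a smooth fiber, $s_\pi$ is additive, and $s_\pi(F,G)=1$ if $F$ and $G$ have disjoint supports.
\item Let $T\to C$ be a map from a smooth curve, $\theta$ a generator of the pullback of $T_C$, and $\cF,\cG$ families on $X_T$. If $T$ maps to $U$, or if one of $\cF,\cG$ is locally free, then $s_\pi(F_t,G_t)$ is regular in $t$.
\end{enumerate}
\end{lem}

\begin{proof}
Both cohomology sheaves of $\mathbf{L}i^*i_*F$ are exact in $F$. So a short exact sequence in either variable gives $3\times3$ diagrams for \eqref{gysin} and for $A_1$. This proves additivity. For disjoint supports all the complexes are acyclic.

For (2), carry out the construction for the Cartier divisor $X_T\subset T\times X$. By flatness it commutes with restriction to points of $T$. The scheme $X_T$ is Gorenstein, and it is smooth if $T$ maps to $U$. So the relative version of $A$ has bounded coherent cohomology, and is perfect on $T$.
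\end{proof}

\begin{lem}\label{serre}
For sheaves $F,G$ on a smooth fiber $Y$,
\[
\sigma\big(s_\pi(G,F)\otimes s_\pi(F,G)\big)=(-1)^{\chi_Y(F,G)}.
\]
\end{lem}

\begin{proof}
Both sides are multiplicative in $F$. Since $1-[\cO(-1)]$ is nilpotent, $K_0(Y)$ is generated by vector bundles $F$ with $\Ext^{>0}_Y(F,G)=0$. So we may assume that $A=\RHom_Y(F,G)$ lies in degree $0$, and hence that $A'=\RHom_Y(G,F)$ lies in degree $3$. Then
\[
\Ext^*_X(F,G)=A\oplus A\theta,\qquad\Ext_X^*(G,F)=A'\oplus A'\theta.
\]
By the compatibility of \eqref{gysin} with composition, $a'\cdot(a\theta)=(a'\theta)\cdot a=(a'a)\theta$ in $\Ext^4_X(F,F)$. Therefore
\[
(d_{t'}a')\cdot a+(-1)^3a'\cdot d_ta=-(t'+t)(a'a)\theta.
\]
So the Serre pairing is a perfect pairing of the complexes $A'_{-t}$ and $A_t$. On the determinants of the underlying graded spaces it induces a pairing independent of $t$, which is $\sigma$ at $t=0$. Taking $t=1$, we see that $\sigma$ pairs the generators defined by $A'_{-1}$ and $A_1$ to $1$. These generators are $(-1)^{\chi_Y(G,F)}s_\pi(G,F)$ and $s_\pi(F,G)$.
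\end{proof}

As $\chi_Y(F,F)=0$, Lemmas \ref{curves}--\ref{serre} show that $s_\pi(F,F)$ is an orientation of $M_U$. We now describe it by isotropic subspaces.

\begin{lem}\label{model}
Let $F$ be a simple sheaf on a smooth fiber $Y$. The image $\Lambda_F$ of $\Ext^2_Y(F,F)$ in $\Ext^2_X(F,F)$ is maximal isotropic, and $s_\pi(F,F)/o(\Lambda_F)$ is a universal sign.
\end{lem}

\begin{proof}
Write $A^*=\Ext^*_Y(F,F)$ and $B^*=\Ext^*_X(F,F)$. From \eqref{gysin} we get a long exact sequence of left $A^*$-modules
\begin{equation}\label{les}
\cdots\to A^j\xrightarrow{\iota}B^j\xrightarrow{\partial}A^{j-1}\theta\xrightarrow{\delta}A^{j+1}\to\cdots,\qquad\delta(a\theta)=(-1)^{|a|}a\xi,
\end{equation}
where $\xi=\delta(\theta)\in A^2$. The map $\partial$ identifies the lines $B^4$ and $A^3\theta$, and we scale the trace of $Y$ to match that of $X$. The two Serre pairings are perfect and graded symmetric, and
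\[
\langle\iota a,b\rangle=\langle a,a'\rangle\quad\text{if }\partial b=a'\theta.
\]
Hence $\iota(A^*)$ is its own orthogonal complement, which proves the first claim.

The ratio $s_\pi(F,F)/o(\Lambda_F)$ depends only on the sequence \eqref{les} with its pairings. Put $V=A^1$. Then $A^*=\bC\oplus V\oplus V^\vee\oplus\bC$, and $\delta$ is determined by $\xi\in V^\vee$. A graded isotropic complement to $\iota(A^*)$ identifies $B^*$ with the hyperbolic space $\coker\delta\oplus\ker\delta$. So the ratio is a function $\kappa(V,\xi)$.

To compute it, regard $\mathsf A=\bC\oplus V\oplus V^\vee\oplus\bC$ as a graded commutative algebra whose only non-zero products in positive degrees are given by $V\otimes V^\vee\to\bC$. Any symmetric map $h\colon V\to V^\vee$ defines a differential on $\mathsf A$ which satisfies the Leibniz rule. Let $\mathsf B=\mathsf A\oplus\mathsf A\theta$ be obtained by adjoining an odd generator with $d\theta=\xi$. The product gives $\mathsf B$ a perfect pairing of degree $4$, and the sequence $0\to\mathsf A\to\mathsf B\to\mathsf A\theta\to0$ gives a generator of $\det\mathsf B$ as before. The subspace $V^\vee\subset\mathsf B^2$ is maximal isotropic, and it is the preimage of $\iota H^2(\mathsf A)\subset H^2(\mathsf B)$. So it gives a second generator.

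The ratio of these generators is an invertible regular function on the vector space of all $h$, hence constant. For $h=0$ it is $\kappa(V,\xi)$. For invertible $h$, the cohomology sequence is the one with $V=0$. Thus $\kappa(V,\xi)=\kappa(0,0)$.
\end{proof}

We choose the identification with the orientations of \cite{OT} so that this sign is $+1$. The \emph{fiber orientation} is then
\[
s_\pi(F,F)=o(\Lambda_F).
\]
On $M_\beta(X)$ it is the canonical orientation of \cite[Proposition 5.2]{CQ}. Indeed, the dual of the maximal isotropic complex constructed there is an extension of $\mu^*T_C$ by the relative virtual tangent complex. So at a point $F$, its first cohomology has image $\Lambda_F$ in $\Ext^2_X(F,F)$.

\section{Determinant lines of one-dimensional sheaves}

In this section all sheaves have dimension at most one.

\subsection{A uniqueness lemma}

\begin{lem}\label{unique}
Let $W$ be a smooth projective variety of dimension at least $3$, and $Z\subset W$ a closed subset of dimension at most one. Let $\rho$ be a $\bC^*$-valued function on sheaves on $W$. Suppose $\rho$ is multiplicative in short exact sequences, constant in families over $\bP^1$, and equal to $1$ on sheaves whose support misses $Z$. Then $\rho=1$.
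\end{lem}

\begin{proof}
Let $d\in\{0,1\}$, and suppose $\rho=1$ in dimensions below $d$. By d\'evissage, $\rho$ is given in dimension $d$ by a character of the group of $d$-cycles. The structure sheaf of a subvariety of $W\times\bP^1$ dominating $\bP^1$ is a family, so this character factors through rational equivalence. By Chow's moving lemma \cite[\S11.4]{Ful}, every $d$-cycle is rationally equivalent to one disjoint from $Z$.
\end{proof}

\subsection{The canonical generator}

\begin{prop}\label{canonical}
There is a unique choice of generators $s(F,G)\in\lambda(F,G)$, for sheaves $F,G$ on $X$, such that
\begin{enumerate}
\item $s$ is regular in families over smooth varieties;
\item $s$ is additive;
\item $s(F,G)=1$ if $F$ and $G$ have disjoint supports.
\end{enumerate}
\end{prop}

\begin{proof}
Uniqueness follows from Lemma \ref{unique}. For existence, let $\mathcal P\subset H^0(X,\cO(1))^{\oplus5}$ be the set of tuples without a common zero. Its complement is the image of a vector bundle over $X$, so it is an irreducible cone. Each $p\in\mathcal P$ defines a finite flat map $p\colon X\to\bP^4$.

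\emph{Step 1: pullbacks from $\bP^4$.} Let $E$ be a sheaf on $\bP^4$. The lines $\lambda(p^*g_*E,G)$ form a line bundle on the group $\mathrm{SL}_5\ni g$. The condition $g(y)=x$ has codimension $4$. So the set of $g$ for which $g(\Supp E)$ meets $p(\Supp G)$ has codimension at least $2$. Outside this set we have the section $1$, and it extends to a nowhere vanishing section on $\mathrm{SL}_5$. Let
\[
e(p,E,G)\in\lambda(p^*E,G)
\]
be its value at the identity. The same argument on $T\times\mathrm{SL}_5$ shows that $e$ is regular when $(p,E,G)$ varies over a smooth variety $T$. It is additive in $E$ and $G$, because the section is additive for general $g$.

\emph{Step 2: moving $F$.} Put
\[
\Phi_pF=\ker(p^*p_*F\to F).
\]
The map $p^*p_*F\to F$ is surjective. So $\Phi_p$ is exact, and it takes families to families, compatibly with base change, also when $p$ varies. The map is an isomorphism at $x$ if $p^{-1}p(x)$ misses $\Supp F$, or if it meets $\Supp F$ only in $x$ and $p$ is \'etale at $x$. Hence for each $x\in\Supp\Phi_pF$ there is $y\in\Supp F$ such that
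\begin{equation}\label{link}
\text{either $y\neq x$ and $p(y)=p(x)$,}\quad\text{or $y=x$ and $p$ is ramified at $x$.}
\end{equation}
For fixed $x,y$, these conditions on $p$ have codimension $4$ and $1$ respectively, since $\cO(1)$ is very ample.

For $\mathbf p=(p_1,p_2,p_3)\in\mathcal P^3$, put $F_0=F$ and $F_j=\Phi_{p_j}F_{j-1}$. Call $\mathbf p$ \emph{good} if $F_3$ and $G$ have disjoint supports. This is an open condition in families. We claim that the bad triples have codimension at least $2$.

For a bad triple there are points $x_0\in\Supp F$, $x_1$, $x_2$, and $x_3\in\Supp G$ such that $x_{j-1},x_j$ satisfy \eqref{link} for $p_j$. Let $a$ be the number of $j$ with $x_{j-1}\neq x_j$. If $a\geqslant1$, the points depend on at most $2+4(a-1)$ parameters and impose at least $4a$ conditions on $\mathbf p$. If $a=0$, they depend on at most one parameter and impose $3$ conditions. This proves the claim.

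\emph{Step 3: the definition.} For good $\mathbf p$ we have
\[
\lambda(F,G)\simeq\bigotimes_{j=1}^3\lambda(p_j^*p_{j*}F_{j-1},G)^{(-1)^{j-1}}\otimes\lambda(F_3,G)^{-1}.
\]
The generators $e(p_j,p_{j*}F_{j-1},G)$ and $1$ give a generator $s_{\mathbf p}(F,G)$, which is regular in $(\mathbf p,F,G)$. For fixed $F,G$, it extends by Step 2 to a regular map $\mathcal P^3\to\lambda(F,G)\setminus0$. An invertible function on $\mathcal P^3$ is a constant times a monomial in the equations of the divisorial components of the complement. There is at most one such equation for each factor, and it is homogeneous of positive degree in that factor. Our map is invariant under rescaling each $p_j$, so it is constant. We call its value $s(F,G)$.

Property (1) holds because a triple that is good at one point of the base is good nearby. A triple that is good for $(F,G)$ is good for their subsheaves and quotients. So (2) follows from the exactness of $\Phi_p$ and the additivity of $e$. Finally, suppose $F$ and $G$ have disjoint supports. For general $p_1$ the images of the supports are disjoint, so $p_1^*p_{1*}F$ and $F_1$ are supported away from $G$. Continuing with general $p_2,p_3$, all factors of $s_{\mathbf p}$ equal $1$. This gives (3).
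\end{proof}

\begin{cor}\label{agree}
We have $\sigma(s(G,F)\otimes s(F,G))=1$. If $F$ and $G$ are sheaves on a smooth fiber $Y$, then $s(F,G)=s_\pi(F,G)$.
\end{cor}

\begin{proof}
Fix $G$. Apply Lemma \ref{unique} to the function $F\mapsto\sigma(s(G,F)\otimes s(F,G))$ on $X$, and to the function $F\mapsto s(F,G)/s_\pi(F,G)$ on $Y$. The hypotheses hold by Proposition \ref{canonical} and Lemma \ref{basic}.
\end{proof}

\section{Orientations over singular fibers}

\subsection{Isolated critical points}

In Lemma \ref{invertible} and Proposition \ref{resolve} we assume that $\pi$ has finitely many critical points. Every fiber is then normal and integral, with trivial dualizing sheaf. For $T\to C$, let $\Sigma\subset X_T$ be the preimage of the critical set. A family on $X_T$ has a determinant line bundle on $X_T\setminus\Sigma$. We say that the family has \emph{invertible determinant} if this extends to a line bundle on $X_T$. The same definition applies to a single sheaf on a fiber.

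\begin{lem}\label{invertible}
Let $\cF$ be a family on $X_T$, with $T$ a connected smooth curve. If one member $F_t$ has invertible determinant, then so does $\cF$.
\end{lem}

\begin{proof}
Let $j\colon X_T\setminus\Sigma\to X_T$ be the inclusion and $D=\det\cF$. The local rings of $X_T$ at closed points are complete intersections of dimension $4$. They are therefore parafactorial: line bundles on their punctured spectra are trivial \cite[XI, 3.13]{SGA}. So it suffices to show that $j_*D$ is invertible outside a finite set. If $T\to C$ is not constant, $\Sigma$ itself is finite.

Otherwise $\Sigma$ is set-theoretically a disjoint union of copies of $T$, and it suffices to show that $j_*D$ is invertible near the fiber over $t$. As $X_T$ is Cohen-Macaulay and $\Sigma$ has codimension $3$, both $j_*D$ and $R^1j_*D$ are coherent \cite[VIII, 2.3]{SGA}. A local parameter $\tau$ at $t$ gives an exact sequence
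\[
0\to j_*D\xrightarrow{\tau}j_*D\to j_*D_t\to R^1j_*D\xrightarrow{\tau}R^1j_*D\to R^1j_*D_t.
\]
The last term vanishes, since $j_*D_t$ is invertible and so has depth $3$ at closed points. By Nakayama's lemma, $R^1j_*D=0$ near the fiber. Hence $j_*D$ restricts on the fiber to the line bundle $j_*D_t$. Near the fiber it is thus locally cyclic and torsion-free, so invertible.
\end{proof}

\begin{prop}\label{resolve}
Let $R$ be a connected projective scheme over $C$, and $\cF$ a family on $X_R$ with at least one member of invertible determinant. There are generators $u(r)\in\lambda(F_r,F_r)$, regular along curves, such that $u(r)=s_\pi(F_r,F_r)$ whenever $r$ lies over $U$.
\end{prop}

\begin{proof}
By Lemma \ref{invertible} and connectedness, all members have invertible determinant, and so does the pullback of $\cF$ to any smooth curve.

Choose an exact sequence $0\to\cK\to\mathcal E\to\cF\to0$ with $\mathcal E$ locally free of large rank. Then $\cK$ is a family of torsion-free sheaves of some rank $n+1\geqslant2$. Fix $m$ so that every $K_r(m-1)$ is globally generated and every $K_r(m)$ has no higher cohomology. We first work at one point $r$, on the fiber $Y$, and drop the subscript $r$.

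\emph{Step 1: a resolution.} For $\phi\in\mathcal H=\Hom(\cO_Y(-m)^{n},K)$, put $K'=\coker\phi$. Let $Z_\phi\subset Y$ be the closed set where $Y$ is singular or $K'$ needs at least two generators. Call $\phi$ \emph{good} if $\dim Z_\phi\leqslant1$.

We claim that the bad $\phi$ have codimension at least $2$ in $\mathcal H$. Let $Y^\circ$ be the open set where $Y$ is smooth and $K$ is locally free. Its complement has dimension at most one. The $(n+1)\times n$ matrices of rank less than $n$ form an irreducible variety of codimension $2$. So
\[
J=\{(\phi,y)\in\mathcal H\times Y^\circ : y\in Z_\phi\}
\]
is irreducible of dimension $\dim\mathcal H+1$. Global sections generate the 1-jets of $K(m)$ on $Y^\circ$, so some $Z_\phi$ is a smooth curve near one of its points. Hence the locus in $J$ where the fibers of $J\to\mathcal H$ have local dimension at least $2$ is a proper closed subset. Its image has dimension at most $\dim\mathcal H-2$, as claimed.

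Let $\phi$ be good. Then $\phi$ is injective, and $K'$ is invertible outside $Z_\phi$. As $K$ is torsion-free and $\cO_Y$ has depth at least $2$ along $Z_\phi$, the sheaf $K'$ has no sections supported in $Z_\phi$. So it embeds in its reflexive hull $L$, which is a line bundle because $K$ has invertible determinant. We obtain exact sequences
\begin{equation}\label{bourbaki}
\begin{gathered}
0\to K\to E\to F\to0,\qquad0\to\cO_Y(-m)^n\to K\to K'\to0,\\
0\to K'\to L\to G\to0,\qquad\dim G\leqslant1.
\end{gathered}
\end{equation}

\emph{Step 2: the generator.} Put $(P_1,P_2,P_3,P_4)=(E,\cO_Y(-m)^n,L,G)$ and $(e_1,e_2,e_3,e_4)=(1,-1,-1,1)$. Then \eqref{bourbaki} gives
\[
\lambda(F,F)\simeq\bigotimes_{a,b}\lambda(P_a,P_b)^{e_ae_b}.
\]
Define $u_\phi$ by taking the generator $s(G,G)$ for $(a,b)=(4,4)$, and $s_\pi(P_a,P_b)$ for all other pairs. This is possible because each other pair contains a vector bundle on $Y$. For these pairs Serre duality gives $\chi_Y(P_a,P_b)=-\chi_Y(P_b,P_a)$, so $u_\phi$ does not depend on $\theta$. If $Y$ is smooth, then $u_\phi=s_\pi(F,F)$ by Corollary \ref{agree} and the additivity of $s_\pi$.

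\emph{Step 3: families.} Let $T\to R$ be a map from a smooth curve, and let $\phi\colon\cO(-m)^n\to\cK_T$ be good on every fiber. Its cokernel $\cK'$ is flat over $T$, since $\phi$ is fiberwise injective. The reflexive hull $\mathcal L$ of $\cK'$ on the normal variety $X_T$ is a line bundle, by Lemma \ref{invertible}. The map $\cK'\to\mathcal L$ is an isomorphism outside the sets $Z_{\phi_t}$, so on each fiber it is the embedding in \eqref{bourbaki}. Its cokernel is therefore flat too. Thus \eqref{bourbaki} holds in the family, and $u_\phi$ is regular on $T$ by Lemma \ref{basic} and Proposition \ref{canonical}.

Apply this to a constant map $T\to R$ and an affine line of good elements of $\mathcal H$. On this line $u_\phi$ is regular and nowhere zero, so it is constant. By Step 1, any two good elements are joined to a general one by such lines. Hence $u(r)=u_\phi$ does not depend on $\phi$. For an arbitrary $T\to R$, a good $\phi$ at one point extends to a neighborhood by the choice of $m$, and it stays good nearby. So $u$ is regular along curves.
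\end{proof}

\begin{thm}\label{extension}
Under assumption (a) or (b) of Theorem \ref{main}, the fiber orientation extends to $M_v(X)$. In case (b) an extension is given by $s(F,F)$.
\end{thm}

\begin{proof}
Case (b) follows from Proposition \ref{canonical}, Corollary \ref{agree} and Lemma \ref{curves}.

In case (a), recall that an open subset of a projective relative Quot scheme of $X/C$ is a principal $\mathrm{PGL}$-bundle over $M_v(X)$. Orientations descend along this bundle, since its fibers are connected. So it suffices to treat the universal family $\cF$ over a connected component $R$ of the Quot scheme.

If some point of $R$ lies over $U$, the corresponding sheaf has invertible determinant. By Lemmas \ref{curves} and \ref{serre}, the generator $u$ of Proposition \ref{resolve} is then an orientation, and it is the one required.

Otherwise $R$ lies over a single point, with fiber $Y$, and we only need orientability. Choose a rank one reflexive sheaf $D$ on $Y$ such that $F_r\oplus D$ has invertible determinant for one $r$. Cancelling the mixed terms by $\sigma$ gives an isomorphism of line bundles
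\[
\lambda(\cF\oplus D,\cF\oplus D)\simeq\lambda(\cF,\cF)\otimes\lambda(D,D),
\]
and the last factor is constant. So Proposition \ref{resolve} gives generators of $\lambda(F_r,F_r)$ which are regular along curves. A constant multiple is an orientation by Lemma \ref{curves}.
\end{proof}

\subsection{Arbitrary singular fibers}

Let $K_0^{\geqslant j}$ denote the filtration of $K_0$ by codimension of support. The \emph{algebraically trivial} classes in $K_0(X)$ form the subgroup generated by differences of members of families over connected smooth projective curves. This subgroup is a sum of images of Jacobians, so it is divisible. Its elements vanish in the topological $K$-group $K^0_{\mathrm{top}}(X)$.

\begin{lem}\label{ktheory}
If $H^1(X,\bZ/2)=H^3(X,\bZ/2)=0$, then $K_0(X)/K_0^{\geqslant3}(X)$ has no 2-torsion, and $\CH^3(X)\to K_0^{\geqslant3}(X)/K_0^{\geqslant4}(X)$ is injective.
\end{lem}

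\begin{proof}
By the theorems of Bloch-Ogus and Merkurjev-Suslin, a subgroup of $H^3(X,\bZ/2)$ is an extension of the 2-torsion of $\CH^2(X)$ by $H^1(X,\cK_2)/2$; see \cite[\S3]{Col}. So both groups vanish. Also $\Pic(X)$ has no 2-torsion. The graded pieces of $K_0(X)/K_0^{\geqslant3}(X)$ are $\bZ$, $\Pic(X)$ and $\CH^2(X)$, which gives the first claim.

The kernel in the second claim is killed by $2$ \cite[Example 15.3.6]{Ful}. By the Brown-Gersten-Quillen spectral sequence \cite[\S7]{Qui}, it is a quotient of $H^1(X,\cK_2)$, because the constants $H^0(X,\cK_1)=\bC^*$ are permanent cycles. So it is also 2-divisible, hence zero.
\end{proof}

\begin{thm}\label{signs}
Assume $H^1(X,\bZ/2)=H^3(X,\bZ/2)=0$. Let $v$ be a fiber class and $Y=X_c$ a smooth fiber. There are an orientation $o$ of $M_v(X)$ and a function $\epsilon\colon\NS(Y)\to\{\pm1\}$ such that
\[
o(F)=\epsilon(c_1(F))\,(-1)^{\int_Yc_1(F)c_2(F)}\,s_\pi(F,F)\quad\text{for all }F\in M_c.
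\]
\end{thm}

\begin{proof}
Condition \eqref{star} holds. By \cite[Theorem 1.15]{CGJ} and \cite[Theorems 1.3, 1.6]{JU}, the stack of all sheaves on $X$ has an orientation $o_X$ with the following property. If $F=F'\oplus F''$, and the mixed terms of $\lambda(F,F)$ are cancelled by $\sigma$, then
\[
o_X(F)=\kappa(F',F'')\,o_X(F')\otimes o_X(F''),
\]
where the sign $\kappa$ depends only on the classes of $F',F''$ in $K^0_{\mathrm{top}}(X)$. The same holds for any extension of $F''$ by $F'$, by scaling the extension class to zero.

\emph{Step 1: two functions on $K$-groups.} For sheaves on $Y$ put $w(F)=s_\pi(F,F)/o_X(F)$. For sheaves of dimension at most one on $X$ put $\rho(F)=s(F,F)/o_X(F)$. These are signs, constant in connected families, and equal where both are defined. By Lemma \ref{serre} and Corollary \ref{agree}, extensions satisfy
\[
w(F)=(-1)^{\chi_Y(F',F'')}\kappa(F',F'')w(F')w(F''),\qquad\rho(F)=\kappa(F',F'')\rho(F')\rho(F'').
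\]
So in each case $\kappa$ is a symmetric 2-cocycle on the relevant submonoid of $K^0_{\mathrm{top}}(X)$. It defines an abelian extension by $\bC^*$ of the group generated by this monoid, and the extension splits because $\bC^*$ is divisible. Hence we can remove $\kappa$ by multiplying $w$ and $\rho$ by $\bC^*$-valued functions of the topological class. We obtain a multiplicative function $\tilde\rho$, and a function $\tilde w\colon K_0(Y)\to\bC^*$ with
\begin{equation}\label{quadratic}
\tilde w(x+y)=(-1)^{\chi_Y(x,y)}\tilde w(x)\tilde w(y).
\end{equation}

\emph{Step 2: algebraically trivial classes.} Being multiplicative and constant in families, $\tilde\rho(F)$ depends only on $\chi(F)$ and the class of the cycle of $F$ in $\CH^3(X)$. By Lemma \ref{ktheory}, it is therefore a character of $K_0^{\geqslant3}(X)$. Its values on topologically trivial classes are $\pm1$. If $x\in K_0^{\geqslant3}(X)$ is algebraically trivial, then $x=2y$ with $y$ algebraically trivial, and $y\in K_0^{\geqslant3}(X)$ by Lemma \ref{ktheory}. So $\tilde\rho(x)=\tilde\rho(y)^2=1$.

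Let $\mathcal N\subset K_0(Y)$ be the group of classes with algebraically trivial pushforward to $X$. For $g\in\mathcal N\cap K_0^{\geqslant2}(Y)$ the correcting factors of Step 1 cancel, so $\tilde w(g)=\tilde\rho(i_*g)=1$.

\emph{Step 3: the sign.} Let $r$ be the common rank on $Y$ of the sheaves in $M_c$. Let $x\in K_0(Y)$ have rank $r$, and let $g\in K_0^{\geqslant2}(Y)$ have curve class $\beta$. Then
\[
\chi_Y(x,g)=r\chi(g)-c_1(x)\cdot\beta,\qquad c_1(x+g)=c_1(x),\qquad c_2(x+g)=c_2(x)-\beta.
\]
The function $\psi(g)=(-1)^{r\chi(g)}\tilde w(g)$ is a character of $K_0^{\geqslant2}(Y)$, and it is trivial on $\mathcal N\cap K_0^{\geqslant2}(Y)$. Extend it to a character $\psi\colon K_0(Y)/\mathcal N\to\bC^*$. By \eqref{quadratic}, the function
\[
\epsilon_0(x)=(-1)^{\int_Yc_1(x)c_2(x)}\,\tilde w(x)\,\psi(x)^{-1}
\]
on classes of rank $r$ is invariant under $K_0^{\geqslant2}(Y)$. So it depends only on $\det x$. It is constant in families, so it depends only on $c_1(x)\in\NS(Y)$.

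Let $M'$ be a connected component of $M_v(X)$. Any two sheaves in $M'\cap M_c$ differ by an element of $\mathcal N$. Hence on $M'\cap M_c$ the sign $w$ is a constant multiple of $(-1)^{\int c_1c_2}\epsilon_0$. In particular $\epsilon_0$ takes at most two values there, and they are opposite. Choose any function $\mathrm{sg}\colon\bC^*\to\{\pm1\}$ with $\mathrm{sg}(-z)=-\mathrm{sg}(z)$, and put $\epsilon=\mathrm{sg}\circ\epsilon_0$. Then on each $M'$ one of $\pm o_X$ has the required form.
\end{proof}

\section{Applications to virtual classes}

\subsection{Virtual classes over the smooth fibers}

For $M_\beta(X)$, the next statement is proved in \cite[Theorem 5.5, Corollary 5.9]{CQ}. We adapt that argument to arbitrary fiber classes.

\begin{prop}\label{classes}
Let $v$ be a fiber class, $o$ an orientation of $M=M_v(X)$, and $c\in U$. Then
\[
i_c^![M]^{\vir}=\sum_N(o/s_\pi)|_N\cdot[N]^{\vir},
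\]
where $N$ runs over the connected components of $M_c$.
\end{prop}

\begin{proof}
We may replace $M$ by $M_U$, and it suffices to treat the fiber orientation. Let
\[
\mathcal A=\rhom_{X_M/M}(\bF,\bF)\to\mathcal B=\rhom_{M\times X/M}(\bF,\bF)
\]
be the family version of $\iota$. Its cone is $\mathcal A\otimes\mu^*T_C[-1]$. The complex $(\tau^{[1,2]}\mathcal A)[1]$ is dual to a relative perfect obstruction theory for $M/U$. The resulting class $[M/U]^{\vir}$ satisfies $i_c^![M/U]^{\vir}=[M_c]^{\vir}$ \cite[\S4]{HT}, \cite{BF}. We show that $[M]^{\vir}=[M/U]^{\vir}$.

Take a self-dual presentation $P\to E\to P^\vee$ of $(\tau^{[1,3]}\mathcal B)[1]$. Represent the natural map from $(\tau^{[1,2]}\mathcal A)[1]$ by a chain map from a complex of bundles $W^0\to W^1$. At a point $F$, the image of $P\oplus W^1\to E$ is the preimage of $\Lambda_F$. So over $M_{\mathrm{red}}$ this map has constant rank, and its image is a positive maximal isotropic subbundle $\Lambda\subset E$. As $\Ext^1_{X_c}(F,F)\to\Ext^1_X(F,F)$ is injective, $W^0$ is a subbundle of the kernel. The quotient is the lowest cohomology sheaf of the cone, which is $\mu^*T_C$. Thus in $K_0(M_{\mathrm{red}})$
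\begin{equation}\label{kclass}
P-\Lambda=W^0-W^1+\mu^*T_C.
\end{equation}

By definition $[M]^{\vir}=\sqrt{0_E^!}\,[\mathfrak c]$, where $\mathfrak c\subset E$ is the pullback of the intrinsic normal cone. The points of $\mathfrak c$ over $F$ represent classes in the image of the obstruction map
\[
H^1((\bL_M|_F)^\vee)\to\Ext^2_X(F,F).
\]
As $U$ is smooth, $H^1((\bL_{M/U}|_F)^\vee)$ surjects onto the source. The absolute and relative obstruction maps are compatible with $\iota$ \cite[Proposition 3.4]{CQ}. So the image lies in $\Lambda_F$, and $\mathfrak c_{\mathrm{red}}\subset\Lambda$.

For a cone inside a positive maximal isotropic subbundle, $\sqrt{0_E^!}$ equals $0_\Lambda^!$ \cite[Lemmas 3.5, 3.6]{OT}. By \cite[\S4]{Sie}, capping the Segre class of $\mathfrak c$ with $c(P)$ gives Fulton's canonical class $c_{\mathrm F}(M)$. Therefore
\[
[M]^{\vir}=0_\Lambda^![\mathfrak c]=\{c(\Lambda-P)\cap c_{\mathrm F}(M)\}_1.
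\]
On the other hand, $[M/U]^{\vir}$ is the class of an absolute perfect obstruction theory with virtual tangent bundle $W^0-W^1+\mu^*T_C$ \cite[Appendix B]{GP}. By \eqref{kclass}, Siebert's formula \cite{Sie} gives the same expression for it.
\end{proof}

Together with Theorems \ref{extension} and \ref{signs}, this proves Theorems \ref{main} and \ref{mainsigns}.

\subsection{Numerical results}

\begin{proof}[Proof of Corollary \ref{GV}]
The scheme $M_\beta(X)$ is open and closed in $M_v(X)$ for $v=(0,0,0,\beta,1)$. So Theorem \ref{main} gives $i_c^![M_\beta(X)]^{\vir}=[M_\beta(X)_c]^{\vir}$. By \cite[Theorem 5.15]{CQ}, this equality implies the stated identities.
\end{proof}

\begin{proof}[Proof of Corollary \ref{single}]
In case (1) the Milnor fibers of $\pi$ are 2-connected. So $R^2\pi_*\bQ$ is a local system on $\bP^1$, hence constant. In both cases, then, the monodromy on $H^2(X_c,\bQ)$ is trivial, and by duality it is trivial on $H^{\mathrm{ev}}(X_c,\bQ)$. By the global invariant cycle theorem, $i^*$ is surjective in even degrees. Dually, $i_*$ is injective on $H^{\mathrm{ev}}(X_c,\bQ)$, so $M_c=M_\eta(X_c)$. Now apply Theorem \ref{main} in case (1). In case (2) apply Theorem \ref{mainsigns}, noting that $c_1$ and $\int c_1c_2$ are constant on $M_c$.
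\end{proof}

\section{A fibration with a curve of critical points}\label{example}

We prove Theorem \ref{mainexample}. The general fiber will be a quintic blown up at two triple points, which are exchanged by the monodromy.

\subsection{The 4-fold}

Take coordinates $(t_0:t_1)$ and $(x_0:x_1:y_1:y_2:y_3)$ on $\bP^1\times\bP^4$, and put
\[
q=t_0x_1^2-t_1x_0^2,\qquad\Gamma=\{q=y_1=y_2=y_3=0\}.
\]
Then $\Gamma\simeq\bP^1$ has the coordinate $z=x_1/x_0$, and it maps to the first factor by $t=t_1/t_0=z^2$. Let
\[
f=q^2f_1+qf_2+f_3,
\]
where $f_j$ is a general form of degree $j$ in $y$ whose coefficients are forms of bidegree $(j-1,j-1)$. So $f$ has bidegree $(2,5)$ and multiplicity $3$ along $\Gamma$. Blow up $\Gamma$, with exceptional divisor $\mathcal D$, and let $X$ be the proper transform of $\{f=0\}$. It is an anticanonical divisor. Let $\pi\colon X\to\bP^1$ be the projection, and $H$ the pullback of the hyperplane class of $\bP^4$.

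The fiber of $X\cap\mathcal D$ over $z\in\Gamma$ is the cubic surface
\[
S_z=\{w^2f_1+wf_2+f_3=0\}\subset\bP^3_{(w:y)}.
\]
The fiber $X_c$ maps onto a quintic $\bar X_c\subset\bP^4$. This map contracts the surfaces $S_z$ with $z^2=c$ and is an isomorphism elsewhere.

\begin{lem}\label{geometry}
The scheme $X$ is a connected smooth Calabi-Yau 4-fold, and the critical locus of $\pi$ has dimension one. All fibers of $\pi$ are normal and integral. All $\bar X_c$ and all $S_z$ have finitely many singular points, and $S_0,S_\infty$ are smooth.
\end{lem}

\begin{proof}
As $f$ varies, the base locus is the proper transform $\Pi$ of $\{y=0\}$. Since $f_1\neq0$, the variety $X$ is smooth along $\Pi$, its fibers are smooth along $\Pi\setminus\mathcal D$, and the $S_z$ are smooth along $\Pi\cap\mathcal D$. By Bertini's theorem, $X$, $S_0$ and $S_\infty$ are smooth.

At a point outside $\Pi\cup\mathcal D$, a singularity of the fiber imposes $5$ independent conditions on $f$. At a point of the 4-fold $\mathcal D\setminus\Pi$, a singularity of $S_z$ imposes $4$. So for general $f$ there are finitely many points of either kind. For $z\neq0,\infty$, a smooth point of $S_z$ is not critical for $\pi$, since $\Gamma\to\bP^1$ is \'etale at $z$.

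Near $S_0$ we have $t=z^2-q$ in affine coordinates. Along $S_0$, the form $dt=-dq$ is $w$ times a non-zero conormal vector of $X\cap\mathcal D$. So the critical locus in $S_0$ is the plane cubic $\{w=0\}$, and likewise for $S_\infty$. Thus the critical locus has dimension one and the fibers are normal. The general fiber is a blow-up of a normal quintic, so $X$ and all fibers are connected.
\end{proof}

\subsection{The moduli space}

Let $I_z$ be the ideal sheaf of $S_z$ in $X_{z^2}$. These sheaves form a family $\cI$ over $\Gamma$. Fix a line $\ell_0\subset S_0$, and put
\[
v=\ch(I_0)-\ch(\cO_{\ell_0}(1)).
\]
As the fibers are integral, a pure sheaf of class $v$ is a torsion-free sheaf of rank one on a fiber. Such sheaves are stable, so $M=M_v(X)$ is projective. Let $Q\to\Gamma$ be the relative Quot scheme of quotients $I_z\to G$ with $\ch(G)=\ch(\cO_{\ell_0}(1))$. Write $0\to\cF\to\cI\to\cG\to0$ for its universal sequence.

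\begin{lem}\label{quot}
The map $Q\to M$ defined by $\cF$ is bijective, hence a homeomorphism.
\end{lem}

\begin{proof}
Let $F\in M$ lie on $Y=X_c$. Let $D$ be the reflexive sheaf on $\bar X_c$ which agrees with $F^{\vee\vee}$ away from the contracted surfaces. We first show that $D$ is trivial.

A general hyperplane section $W$ of $\bar X_c$ is a smooth quintic surface in the smooth locus, and $F|_W=I_{Z/W}\otimes D|_W$ with $Z$ finite. Since $H$ is trivial on $S_0$, the sheaves $F|_W$ and $\cO_W$ have the same Hilbert polynomial for $H$. As $K_W=H$, this gives
\[
c_1(D|_W)\cdot H=0,\qquad c_1(D|_W)^2=2\,\mathrm{length}(Z)\geqslant0.
\]
By the Hodge index theorem and simple connectedness, $D|_W\simeq\cO_W$. We have $H^1(\cO_W(j))=0$ for all $j$, and $H^1(D(j))=0$ for $j\ll0$ because $D$ has depth at least $2$. Hence $H^1(D(j))=0$ for all $j$, and $1\in H^0(\cO_W)$ lifts to a section of $D$. Its divisor misses the ample divisor $W$, so it is empty and $D$ is trivial.

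Thus $F^{\vee\vee}=\cO_Y(-\Delta)$, where $\Delta$ is a combination of the surfaces $S_z$ with $z^2=c$. These surfaces are integral and homologous in $X$, so comparing $\ch_2(F)$ with $v$ shows that the coefficients add up to $1$. If $c=0$ or $\infty$, this gives $F^{\vee\vee}=I_z$. Otherwise $\Delta=aS_z+(1-a)S_{-z}$ is Cartier, and $F=I_{Z/Y}(-\Delta)$ with $\dim Z\leqslant1$. Measure degrees by the ample class $b(H+[X_c])-\mathcal D$, $b\gg0$, which restricts to the hyperplane class on each $S_z$. Then $\deg\Delta^2=-3(a^2+(1-a)^2)$, and comparing $\ch_3(F)$ with $v$ gives
\[
0\leqslant\deg[Z]=1-3a(a-1).
\]
So $a\in\{0,1\}$. In all cases $F^{\vee\vee}\simeq I_z$ for a unique $z$, and the inclusion $F\subset I_z$ is unique up to a scalar.
\end{proof}

Cancelling the mixed terms by $\sigma$, we have on $Q$
\[
\lambda(\cF,\cF)\simeq\lambda(\cI,\cI)\otimes\lambda(\cG,\cG).
\]
The line bundle $\lambda(\cI,\cI)$ on $\Gamma\simeq\bP^1$ has trivial square, so it has a trivialization $u_\Gamma$. The generator
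\[
u=u_\Gamma\otimes s(G,G)
\]
is regular along curves. By Lemmas \ref{curves} and \ref{quot}, $M$ is orientable, and on each connected component every orientation is a constant multiple of $u$. Over $U$, additivity together with Lemma \ref{serre} and Corollary \ref{agree} gives
\begin{equation}\label{ratio}
\frac{s_\pi(F,F)}{u}=(-1)^{\chi_Y(I_z,G)}\,\frac{s_\pi(I_z,I_z)}{u_\Gamma(z)}.
\end{equation}

\subsection{The invariants}

\begin{proof}[Proof of Theorem \ref{mainexample}]
(1) Take $c\neq0$ close to $0$, and put $Y=X_c$. A smooth quintic has Euler number $-200$. The Milnor fiber of an ordinary triple point has Euler number $-15$, and a smooth cubic surface has Euler number $9$. So
\[
e(Y)=-200+2(15+9)=-152.
\]
Also $H^1(Y,\cO_Y)=0$, as the triple points are rational singularities.

Each of the $27$ lines $\ell\subset S_0$ deforms to a line $\ell_z\subset S_z$ for small $z$. For $z^2=c$, it has normal bundle $\cO(-1)^{\oplus2}$ in $Y$. Let $k\geqslant1$ be the number of lines in $S_0$ with the same class as $\ell_0$ in $H_2(X,\bQ)$. The line bundle $I_z$ has degree $1$ on $\ell_z$ and degree $0$ on $\ell_{-z}$. The cycle of any quotient $G$ has $H$-degree $0$ and degree $1$, so it is a line in $S_z$ or $S_{-z}$.

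By Lemma \ref{quot}, $M_c$ therefore has two components for each of the $2k$ pairs $(z,\ell)$ with $z^2=c$ and $[\ell]=[\ell_0]$. They parametrize the sheaves $I_{Z/Y}\otimes I_z$, as follows.
\begin{itemize}
\item In $N_1$ we have $Z=\ell_z$, and $\chi(\cO_Z)=1$.
\item In $N_2$ the subscheme $Z$ is $\ell_{-z}$ with an isolated or embedded point, and $\chi(\cO_Z)=2$.
\end{itemize}
Behrend and Bryan \cite{BB} show that the subschemes whose cycle is a given $(-1,-1)$-curve contribute
\[
\frac{x}{(1+x)^2}\prod_{j\geqslant1}(1-(-x)^j)^{-je(Y)}=x-(e(Y)+2)x^2+\cdots
\]
to the Donaldson-Thomas series, where the exponent records $\chi(\cO_Z)$. So $\deg[N_1]^{\vir}=1$ and $\deg[N_2]^{\vir}=150$. Hence $\deg[M_c]^{\vir}=302k$.

We claim that $N_1$ and $N_2$ lie in the same connected component of $Q$. Letting $z$ tend to $0$, points of both specialize to quotients $I_0\to G$ with cycle $\ell$ and $\chi(G)=2$. So it suffices to show that these quotients form a connected set. The scheme $X_0\cap\mathcal D$ is the fiber of $X\cap\mathcal D$ over $\{z^2=0\}\subset\Gamma$. This gives surjections $I_0\to\cO_{S_0}\to\cO_\ell$. Let $J$ be the kernel of the composite. For general $f$ the critical plane cubic is smooth, so it does not contain $\ell$, and $I_0$ is invertible at the generic point of $\ell$. Hence $\cO_\ell$ is the only pure quotient of $I_0$ with cycle $\ell$. As $\chi(\cO_\ell)=1$, our quotients correspond to the length one quotients of $J$. These form $\bP(J)$, which is connected because it maps onto $X_0$ with projective spaces as fibers. This proves the claim.

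In \eqref{ratio} we have $\chi_Y(I_z,G)=\chi(\cO_Z)$, which is odd on $N_1$ and even on $N_2$. So every orientation of $M$ agrees with the fiber orientation on exactly one of $N_1,N_2$. By Proposition \ref{classes}, each of the $2k$ pairs contributes $\pm149$ to $\DT_4(v)$. Thus $|\DT_4(v)|\leqslant298k$.

(2) Let $Q'$ be the component of $Q$ containing one pair $N_1,N_2$. For $m\gg0$, let $R\to Q'$ be the projective bundle of lines in $H^0(F(m))$. On $X_R$ we have an exact sequence of families
\[
0\to\mathcal L\to\cF\to\cF'\to0
\]
with $\mathcal L$ a line bundle. The members of $\cF'$ are pure two-dimensional sheaves of some fiber class $v'$. Combine $u$ with the generators $s_\pi$ of $\lambda(\mathcal L,\mathcal L)$, $\lambda(\mathcal L,\cF)$ and $\lambda(\cF,\mathcal L)$. This gives generators $u'$ of $\lambda(F',F')$, independent of $\theta$ and regular along curves. By Lemma \ref{curves}, a constant multiple of $u'$ is an orientation. Over $U$, additivity gives $s_\pi(F',F')/u'=s_\pi(F,F)/u$, and this takes opposite values over $N_1$ and $N_2$.

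By Bertini's theorem, for a general section of any $F(m)$ the cokernel has multiplicity one along an irreducible support. It is therefore stable. So the stable locus of $R$ meets every fiber of $R\to Q'$ in a dense open set, and it is connected. Any orientation of $M_{v'}(X)$ pulls back to a constant multiple of $u'$ on this locus. It cannot agree with the fiber orientation over both $N_1$ and $N_2$.
\end{proof}

\begin{thebibliography}{SGA2}

\bibitem[BB]{BB} K. Behrend and J. Bryan, \emph{Super-rigid Donaldson-Thomas invariants}, Math. Res. Lett. 14 (2007).

\bibitem[BF]{BF} K. Behrend and B. Fantechi, \emph{The intrinsic normal cone}, Invent. Math. 128 (1997).

\bibitem[BJ]{BJ} D. Borisov and D. Joyce, \emph{Virtual fundamental classes for moduli spaces of sheaves on Calabi-Yau four-folds}, Geom. Topol. 21 (2017).

\bibitem[Bri]{Bri} T. Bridgeland, \emph{Hall algebras and curve-counting invariants}, J. Amer. Math. Soc. 24 (2011).

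\bibitem[CGJ]{CGJ} Y. Cao, J. Gross and D. Joyce, \emph{Orientability of moduli spaces of Spin(7)-instantons and coherent sheaves on Calabi-Yau 4-folds}, Adv. Math. 368 (2020).

\bibitem[CMT]{CMT} Y. Cao, D. Maulik and Y. Toda, \emph{Genus zero Gopakumar-Vafa type invariants for Calabi-Yau 4-folds}, Adv. Math. 338 (2018).

\bibitem[CQ]{CQ} Y. Cao and F. Qu, \emph{Gopakumar-Vafa invariants of fiber classes on Calabi-Yau 4-folds fibered over curves}, arXiv:2012.04415.

\bibitem[Col]{Col} J.-L. Colliot-Th\'el\`ene, \emph{Cycles alg\'ebriques de torsion et $K$-th\'eorie alg\'ebrique}, in Lecture Notes in Math. 1553, Springer, 1993.

\bibitem[Ful]{Ful} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[Gor]{Gor} S. Gorchinskiy, \emph{Notes on the biextension of Chow groups}, arXiv:0802.1437.

\bibitem[GP]{GP} T. Graber and R. Pandharipande, \emph{Localization of virtual classes}, Invent. Math. 135 (1999).

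\bibitem[HT]{HT} D. Huybrechts and R. P. Thomas, \emph{Deformation-obstruction theory for complexes via Atiyah and Kodaira-Spencer classes}, Math. Ann. 346 (2010).

\bibitem[JU]{JU} D. Joyce and M. Upmeier, \emph{Bordism categories and orientations of moduli spaces}, arXiv:2503.20456.

\bibitem[Kar]{Kar} I. Karpov, \emph{GW/PT-correspondence for CY 4-folds-I: Canonical orientations}, arXiv:2610.02061.

\bibitem[KM]{KM} F. Knudsen and D. Mumford, \emph{The projectivity of the moduli space of stable curves I}, Math. Scand. 39 (1976).

\bibitem[OT]{OT} J. Oh and R. P. Thomas, \emph{Counting sheaves on Calabi-Yau 4-folds, I}, Duke Math. J. 172 (2023).

\bibitem[Pard]{Pard} J. Pardon, \emph{Universally counting curves in Calabi-Yau threefolds}, arXiv:2308.02948.

\bibitem[Park]{Park} H. Park, \emph{Virtual pullbacks in Donaldson-Thomas theory of Calabi-Yau 4-folds}, arXiv:2110.03631.

\bibitem[Qui]{Qui} D. Quillen, \emph{Higher algebraic $K$-theory I}, in Lecture Notes in Math. 341, Springer, 1973.

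\bibitem[Ross]{Ross} J. Ross, \emph{The Hilbert-Chow morphism and the incidence divisor}, arXiv:1009.5898.

\bibitem[SGA2]{SGA} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.

\bibitem[Sie]{Sie} B. Siebert, \emph{Virtual fundamental classes, global normal cones and Fulton's canonical classes}, in Frobenius manifolds, Vieweg, 2004.

\bibitem[Tho]{Tho} R. P. Thomas, \emph{A holomorphic Casson invariant for Calabi-Yau 3-folds, and bundles on K3 fibrations}, J. Differential Geom. 54 (2000).

\end{thebibliography}

\end{document}
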